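\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the Euler-Maclaurin formula for polygonal sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolini, Colzani, Robins and Travaglini proved that the angle-weighted
Riemann sums of a smooth function over an integer polygon have an asymptotic
expansion in even powers of the mesh. We give a short proof of their theorem,
including its description of the coefficients and of the remainder. The only
tools are Taylor's formula and integration by parts: there is no Fourier
analysis and no subdivision of the polygon. The argument also works for
polytopes in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Give each integer point of the plane a weight, equal to the fraction of a full
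turn that a polygon occupies around it. If the polygon has integer vertices,
then these weights add up to its area. This is a form of Pick's theorem of
1899, and it says that a certain Riemann sum of the constant function $1$ is
exact. It is natural to ask what happens for other functions.

Let $P$ be an integer polygon, let $B(x,\varepsilon)$ be the disc with center
$x$ and radius $\varepsilon$, and for a smooth function $g$ and a positive
integer $N$ put
\[
\omega_{P}(x)=\lim_{\varepsilon\rightarrow0+}
\frac{|P\cap B(x,\varepsilon)|}{|B(x,\varepsilon)|},
\qquad
S(N)=N^{-2}\sum_{n\in\mathbb{Z}^{2}}\omega_{P}(n/N)\,g(n/N).
\]
Brandolini, Colzani, Robins and Travaglini \cite{B-C-R-T} proved that
\[
S(N)\sim\int_{P}g(x)\,dx+\frac{\delta(1)}{N^{2}}+\frac{\delta(2)}{N^{4}}+\cdots,
\]
where the $\delta(j)$ are determined by $g$ and its derivatives on the boundary
of $P$. The precise statement is Theorem \ref{main} below. Their proof smooths
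$g\chi_{P}$ with a radial bump of width $\varepsilon$, applies Poisson
summation, cuts $P$ into triangles, and expands the Fourier transform of each
piece. Much of the work lies in letting $\varepsilon\rightarrow0$, because some
of the resulting series do not converge absolutely. Brandolini, Colzani,
Gariboldi, Gigante and Monguzzi \cite{B-C-G-G-M} later carried out this program
in every dimension.

Our observation is that no limit is needed. Since $P$ has integer vertices, a
bump of width $\rho/N$, with $\rho$ small but fixed, already gives the weights
exactly. Taylor's formula then turns $S(N)$ into a sum of integrals
\[
N^{-k}\int_{P}p(Nx)\,\partial^{\alpha}g(x)\,dx,\qquad|\alpha|=k,
\]
where $p$ is a periodic function of class $C^{1}$ with the same parity as $k$.
An integration by parts splits off the mean of $p$, gains a factor $1/N$, and
reverses the parity. Odd functions have mean zero, so odd powers of $1/N$ never
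appear.

Several ingredients come from earlier work. The radial bump, the descent through
the faces by the divergence theorem, and the cancellation of odd terms are all
present, on the Fourier side, in \cite{B-C-R-T}; for the first two see also
Diaz, Le and Robins \cite{D-L-R}. Writing a periodic function of mean zero as a
divergence is standard in homogenization \cite{B-L-P}, and integrals of rapidly
oscillating periodic functions over intervals and boxes are expanded in
\cite{B-L-L} and \cite{I-L}. Summation formulas obtained by integrating by parts
against singular periodic Green functions are treated in \cite{F}. Replacing a
point mass by a bump as wide as the mesh is common in numerical analysis, see
e.g.\ \cite{T-E}. What appears to be new is the reduction in Lemma \ref{taylor},
and the proof that results from it.

The case $g=1$ is due to Macdonald \cite{M}. For sums with other weights, or
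with none, see \cite{B-V}, \cite{G-S}, \cite{K-S-W} and \cite{T}. Even
expansions for iterated one-dimensional rules on a simplex go back to Lyness and
Puri \cite{L-P}, see also de Doncker \cite{D}. They suggest a different route in
the plane: cut $P$ into integer triangles of area $1/2$, correct the weights at
their vertices, and show that the contributions of the interior sides and
vertices cancel. None of these steps is needed below.

\section{One-dimensional integration by parts}

A \emph{kernel of parity $k$} is a function $p$ of class $C^{1}$ on
$\mathbb{R}^{d}$ which has period $1$ in each variable and satisfies
$p(-x)=(-1)^{k}p(x)$. We write $\overline{p}$ for its mean over $[0,1]^{d}$.
Thus
\begin{equation}\label{odd}
\overline{p}=0\quad\text{if $k$ is odd.}
\end{equation}
The next lemma is the familiar step in the derivation of the classical
Euler-Maclaurin formula, with a kernel in place of the unit masses at the
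integers. It will be used on the sides of the polygon.

\begin{lemma}\label{line}
If $p$ is a kernel of parity $k$ on $\mathbb{R}$, then
$Jp(t)=\int_{0}^{t}(p(s)-\overline{p})\,ds$ is a kernel of parity $k+1$. For
every smooth $f$ and every positive integer $N$,
\[
\int_{0}^{1}p(Nt)f(t)\,dt=\overline{p}\int_{0}^{1}f(t)\,dt
-\frac{1}{N}\int_{0}^{1}Jp(Nt)f^{\prime}(t)\,dt.
\]
\end{lemma}

\begin{proof}
The function $p-\overline{p}$ has mean zero and, by (\ref{odd}), parity $k$.
Hence $Jp$ is periodic and has parity $k+1$. Now integrate by parts. There are
no boundary terms, since $Jp(N)=Jp(0)=0$.
\end{proof}

\section{The two-dimensional summation formula}

An \emph{integer polygon} is the closure $P$ of a bounded open set in the plane,
such that $\partial P$ consists of finitely many segments, the sides, which meet
only at their endpoints, the vertices, and all vertices lie in $\mathbb{Z}^{2}$.
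It need not be convex or simply connected. Each side $[a,b]$ is oriented with
$P$ on its left, and the \emph{integral of $f$ along the side} means
$\int_{0}^{1}f(a+t(b-a))\,dt$. We set
\[
\Vert g\Vert_{k}=\max_{|\alpha|=k}\,\max_{x\in P}|\partial^{\alpha}g(x)|.
\]
The following is the main theorem of \cite{B-C-R-T}.

\begin{theorem}\label{main}
Let $P$ be an integer polygon and let $g$ be smooth in a neighborhood of $P$.
There are constants $\delta(1),\delta(2),\ldots$ such that, for all integers
$w\geq0$ and $N\geq1$,
\[
S(N)=\int_{P}g(x)\,dx+\sum_{j=1}^{w}\frac{\delta(j)}{N^{2j}}
+\frac{R(w,N)}{N^{2w+2}},
\]
and the following hold.

\noindent(i) $\delta(j)$ is a linear combination of the integrals along the
sides of $P$ of the derivatives of $g$ of order $2j-1$, and of the values at the
vertices of the derivatives of order $2j-2$. The coefficients depend only on $P$
and $j$, and they can be computed exactly in finitely many steps.

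\noindent(ii) $R(w,N)$ depends only on the derivatives of $g$ of orders $2w+1$
and $2w+2$ in $P$, and
\[
|R(w,N)|\leq C\left(\Vert g\Vert_{2w+1}+\Vert g\Vert_{2w+2}\right),
\]
where $C$ depends only on $P$ and $w$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
A \emph{term of order $k$} is an expression of one of the two forms
\begin{align*}
& N^{-k}\int_{P}p(Nx)\,\partial^{\alpha}g(x)\,dx, & & |\alpha|=k,\\
& N^{-k}\int_{0}^{1}p(Nt)\,(\partial^{\alpha}g)(a+t(b-a))\,dt, & & |\alpha|=k-1.
\end{align*}
Here $[a,b]$ is a side of $P$, and $p$ is a kernel of parity $k$ which does not
depend on $g$ or $N$. The \emph{average} of a term is obtained by replacing $p$
with the constant $\overline{p}$. We use two facts.

\smallskip
\noindent(A) $S(N)$ is a finite sum of terms of orders $0,\ldots,2w+1$, plus
$N^{-2w-2}E$, where $E$ has the properties required of $R(w,N)$ in (ii). The
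terms of a given order do not depend on $w$. There is one term of order $0$, and
its average is $\int_{P}g$. This is Lemma \ref{taylor} below.

\smallskip
\noindent(B) A term of order $k$ equals its average plus a finite sum of terms
of order $k+1$. This is Lemma \ref{line} for the second form, and Lemma
\ref{plane} below for the first.

\smallskip
Start from (A). Apply (B) to the term of order $0$, then to all terms of order
$1$, including those just created, and so on up to order $2w+1$. This gives
\[
S(N)=\sum_{k=0}^{2w+1}\frac{A_{k}}{N^{k}}+T+\frac{E}{N^{2w+2}},
\]
where $A_{k}N^{-k}$ is the sum of the averages of the terms of order $k$, and
$T$ is a finite sum of terms of order $2w+2$. The numbers $A_{k}$ do not depend
on $N$ or $w$. We have $A_{0}=\int_{P}g$, and $A_{k}=0$ for odd $k$ by
(\ref{odd}). Put
\[
\delta(j)=A_{2j},\qquad R(w,N)=N^{2w+2}T+E.
\]
Kernels are bounded, and $T$ contains only derivatives of orders $2w+1$ and
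$2w+2$, so (ii) holds. The number $A_{2j}$ is a linear combination of integrals
along the sides of derivatives of order $2j-1$, and of integrals
$\int_{P}\partial^{\alpha}g$ with $|\alpha|=2j$. The divergence theorem turns
the latter into the former. This gives the form of $\delta(j)$ asserted in (i),
and Lemma \ref{exact} shows how to do the computation exactly.
\end{proof}

We turn to the lemmas. Each side of $P$ lies on a line $\nu\cdot x=c$, with
$\nu\in\mathbb{Z}^{2}\setminus\{0\}$ and $c\in\mathbb{Z}$. Fix $\rho>0$ such
that $\rho|\nu|<1$ for all the sides, and fix a radial function $\varphi\geq0$
of class $C^{1}$, with integral $1$ and support in $B(0,\rho)$. Define
\[
p_{\alpha}(y)=\sum_{n\in\mathbb{Z}^{2}}\frac{(n-y)^{\alpha}}{\alpha!}\,
\varphi(y-n).
\]
The sum is locally finite and periodic. Changing $n$ to $-n$ shows that
$p_{\alpha}$ is a kernel of parity $|\alpha|$. Moreover
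$\overline{p_{0}}=\int\varphi=1$.

\begin{lemma}\label{taylor}
For all integers $M\geq1$ and $N\geq1$,
\[
S(N)=\sum_{|\alpha|<M}N^{-|\alpha|}\int_{P}p_{\alpha}(Nx)\,
\partial^{\alpha}g(x)\,dx+\frac{E}{N^{M}},
\]
where $E$ depends only on the derivatives of $g$ of order $M$ in $P$, and
$|E|\leq C\Vert g\Vert_{M}$ with $C$ independent of $g$ and $N$.
\end{lemma}

\begin{proof}
Let $n\in\mathbb{Z}^{2}$ and $D=B(n/N,\rho/N)$. If one of the lines
$\nu\cdot x=c$ contains a point $x$ of $D$, then the integer
$\nu\cdot n-Nc=\nu\cdot(n-Nx)$ has absolute value less than $1$, so it is zero.
Thus every one of these lines that meets $D$ passes through its center. Hence,
up to a null set, $P\cap D$ is a union of sectors of $D$, possibly empty or all
of $D$. Since $\varphi$ is radial,
\begin{equation}\label{weight}
\int_{P}\varphi(Nx-n)\,dx=N^{-2}\omega_{P}(n/N),
\end{equation}
and therefore
\begin{equation}\label{spread}
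S(N)=\sum_{n\in\mathbb{Z}^{2}}\int_{P}\varphi(Nx-n)\,g(n/N)\,dx.
\end{equation}
For almost every $x\in P\cap D$ the segment from $x$ to $n/N$ lies in $P$.
Taylor's formula centered at $x$ gives
\[
g(n/N)=\sum_{|\alpha|<M}N^{-|\alpha|}\frac{(n-Nx)^{\alpha}}{\alpha!}\,
\partial^{\alpha}g(x)+\frac{r_{n}(x)}{N^{M}},
\]
where $r_{n}(x)$ is an integral of derivatives of order $M$ along this segment,
and $|r_{n}(x)|\leq(2\rho)^{M}\Vert g\Vert_{M}$. Insert this in (\ref{spread})
and sum over $n$. We obtain the stated formula, with
\[
E=\sum_{n\in\mathbb{Z}^{2}}\int_{P}\varphi(Nx-n)\,r_{n}(x)\,dx,\qquad
|E|\leq|P|\,(\max p_{0})\,(2\rho)^{M}\Vert g\Vert_{M}.\qedhere
\]
\end{proof}

\begin{lemma}\label{plane}
Let $p$ be a kernel of parity $k$ on $\mathbb{R}^{2}$. There are kernels
$q_{1},q_{2}$ on $\mathbb{R}^{2}$, and for each side $[a,b]$ a kernel $q_{ab}$
on $\mathbb{R}$, all of parity $k+1$, such that for every smooth $f$ and every
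positive integer $N$,
\begin{align*}
\int_{P}p(Nx)f(x)\,dx=\overline{p}\int_{P}f(x)\,dx
&-\frac{1}{N}\sum_{i=1}^{2}\int_{P}q_{i}(Nx)\,\partial_{i}f(x)\,dx\\
&+\frac{1}{N}\sum_{[a,b]}\int_{0}^{1}q_{ab}(Nt)\,f(a+t(b-a))\,dt.
\end{align*}
\end{lemma}

\begin{proof}
The function $m(x_{2})=\int_{0}^{1}p(s,x_{2})\,ds$ is a kernel of parity $k$
with mean $\overline{p}$. Put
\[
q_{1}(x)=\int_{0}^{x_{1}}\bigl(p(s,x_{2})-m(x_{2})\bigr)\,ds,\qquad
q_{2}(x)=Jm(x_{2}).
\]
As in Lemma \ref{line}, these are kernels of parity $k+1$. The field
$q=(q_{1},q_{2})$ satisfies $\operatorname{div}q=p-\overline{p}$. Apply the
divergence theorem to $N^{-1}f(x)q(Nx)$. At the point $x=a+t(b-a)$ of a side we
have $q(Nx)=q(Nt(b-a))$, because $Na$ is an integer point. This gives the
formula, with
\[
q_{ab}(s)=\det\bigl(q(s(b-a)),\,b-a\bigr).
\]
Since $b-a$ is an integer vector, $q_{ab}$ is a kernel of parity $k+1$.
\end{proof}

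The expansion, the form of its coefficients and the estimate of the remainder
are now proved. The procedure that gives $\delta(j)$ consists of finitely many
explicit integrations, and a polynomial bump reduces them to arithmetic.

\begin{lemma}\label{exact}
Apart from a summand $\sum_{v}\omega_{P}(v)g(v)$ in $\delta(1)$, where $v$ runs
over the vertices, the coefficients in (i) can be taken to be rational numbers
produced by a finite algorithm.
\end{lemma}

\begin{proof}
Take a rational $r$ with $0<r<\rho/2$, and replace $\varphi$ by
$\psi(x_{1})\psi(x_{2})$, where
$\psi(t)=\frac{15}{16}r^{-5}\max(r^{2}-t^{2},0)^{2}$. This bump is even but not
radial. Radial symmetry was used only in (\ref{weight}), and evenness suffices
there unless $n/N$ is a vertex, since a half disc still has mass $1/2$. At a
vertex $v$ the weight $\omega_{P}(v)$ is replaced by the integral $c_{v}$ of
$\varphi$ over the tangent cone of $P$ at $v$. This does not depend on $N$, and
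it is rational, being the integral of a rational polynomial over polygons with
rational vertices. So the procedure above now expands
\[
S(N)-N^{-2}\sum_{v}(\omega_{P}(v)-c_{v})\,g(v),
\]
and by uniqueness of asymptotic expansions it determines the $\delta(j)$.

Consider the kernels on $\mathbb{R}$ that are piecewise polynomial, with
rational coefficients and rational break points. Their means are rational, and
this class is preserved by $J$, by products, and by integer dilations of the
variable. Each $p_{\alpha}$ has the form $u(x_{1})z(x_{2})$ with $u$ and $z$ in
the class. For a kernel of this form Lemma \ref{plane} gives
$q_{1}=Ju(x_{1})\,z(x_{2})$ and $q_{2}=\overline{u}\,Jz(x_{2})$, which have the
same form, and each $q_{ab}$ is in the class. Hence every step is a finite
computation with rational polynomials. This completes the proof of Theorem
\ref{main}.
\end{proof}

\section{Quadrature formulas and higher dimensions}

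We recall two of the consequences drawn in \cite{B-C-R-T}.

\begin{corollary}
(1) For every smooth $g$, $\frac{4}{3}S(2N)-\frac{1}{3}S(N)=\int_{P}g+O(N^{-4})$.

\noindent(2) If $g$ is a polynomial of degree at most $2w$, then $R(w,N)=0$. In
particular $\sum_{n}\omega_{P}(n)=|P|$.
\end{corollary}

\begin{proof}
For (1), take $w=1$ in Theorem \ref{main} and observe that $\delta(1)$ cancels.
Part (2) follows from (ii), the last formula being the case $g=1$, $w=0$, $N=1$.
\end{proof}

Now let $P$ be a convex polytope of dimension $d$ in $\mathbb{R}^{d}$ with
integer vertices. Define $\omega_{P}$ with balls in place of discs, and $S(N)$
with $N^{-d}$ and $\mathbb{Z}^{d}$ in place of $N^{-2}$ and $\mathbb{Z}^{2}$.
The following was conjectured in \cite{B-C-R-T} and first proved in
\cite{B-C-G-G-M}. By additivity of the weights, it extends to finite unions of
such polytopes with disjoint interiors.

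\begin{theorem}
If $g$ is smooth, there are constants $\delta(j)$ such that, for every $w\geq0$,
\[
S(N)=\int_{P}g(x)\,dx+\sum_{j=1}^{w}\frac{\delta(j)}{N^{2j}}+O(N^{-2w-2}).
\]
\end{theorem}

\begin{proof}
Lemma \ref{taylor} holds with the same proof, with hyperplanes and cones in
place of lines and sectors. A term of order $k$ now means
$N^{-k}\int_{F}p(Nx)f(x)\,d\sigma(x)$, where $F$ is a face of $P$, possibly $P$
itself or a vertex, $\sigma$ is its surface measure, $f$ is a derivative of $g$,
and $p$ is a kernel of parity $k$ on $\mathbb{R}^{d}$. For an integer vector $u$
put
\[
M_{u}p(x)=\int_{0}^{1}p(x+tu)\,dt,\qquad
Q_{u}p(x)=\int_{0}^{1}\left(t-\tfrac{1}{2}\right)p(x+tu)\,dt.
\]
Changing $t$ to $1-t$ shows that these are kernels of parities $k$ and $k+1$. An
integration by parts in $t$ gives $u\cdot\nabla Q_{u}p=p-M_{u}p$.

Choose integer vectors $u_{1},\ldots,u_{\ell}$ that form a basis of the linear
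space parallel to $F$, and set $p^{(0)}=p$ and $p^{(i)}=M_{u_{i}}p^{(i-1)}$.
Then
\[
p=p^{(\ell)}+\sum_{i=1}^{\ell}u_{i}\cdot\nabla Q_{u_{i}}p^{(i-1)}.
\]
The kernel $p^{(\ell)}$ is invariant under translations parallel to $F$, and
$NF$ contains an integer point. Hence $p^{(\ell)}(Nx)=p^{(\ell)}(0)$ for
$x\in F$. This constant is zero if $k$ is odd, and it is $\overline{p}$ if
$F=P$. By the divergence theorem in $F$, our term equals
$N^{-k}p^{(\ell)}(0)\int_{F}f\,d\sigma$ plus a finite sum of terms of order
$k+1$, on $F$ and on its facets. This replaces (B), and we iterate as in the
proof of Theorem \ref{main}.
\end{proof}

\section{Appendix: A worked example}

The kernels depend on the bump, but the constants $\delta(j)$ cannot. Let us
watch the cancellation for $P=[0,1]$ in dimension one, where only Lemmas
\ref{line} and \ref{taylor} are needed. Take $\rho<1/2$ and put
$\mu_{i}=\int_{0}^{1/2}t^{i}\varphi(t)\,dt$, so that $\mu_{0}=1/2$. On
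$[-1/2,1/2]$ we have $p_{0}=\varphi$, $p_{1}=-t\varphi$ and
$p_{2}=t^{2}\varphi/2$. The kernel of order $1$ is $p_{1}-Jp_{0}$, and the
kernel of order $2$ is $p_{2}-Jp_{1}+JJp_{0}$. For an odd kernel $q$, the mean
of $Jq$ is $\int_{0}^{1/2}(1-2t)q(t)\,dt$. Therefore
\begin{gather*}
\overline{p_{2}}=\mu_{2},\qquad\overline{Jp_{1}}=2\mu_{2}-\mu_{1},\\
\overline{JJp_{0}}=\int_{0}^{1/2}\left(\tfrac{1}{2}-t\right)^{2}
(\varphi(t)-1)\,dt=\tfrac{1}{12}-\mu_{1}+\mu_{2}.
\end{gather*}
The moments cancel, and we recover the first Euler-Maclaurin correction,
\[
\delta(1)=\frac{1}{12}\int_{0}^{1}g^{\prime\prime}(x)\,dx
=\frac{g^{\prime}(1)-g^{\prime}(0)}{12}.
\]

\end{document}
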